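\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Eventual smoothness for flux-saturated porous media]{Eventual smoothness for flux-saturated porous media: flat fronts, free boundaries and long time behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flux-limited porous medium equation in arbitrary dimension. Its entropy solutions may carry jump discontinuities, both inside the support and at the interface. We prove that every solution with bounded, compactly supported initial datum loses all its singularities in finite time. From then on the free boundary is smooth and convex, the pressure is $C^\infty$ up to it, and after rescaling the pressure converges with all its derivatives to the Barenblatt profile. The smoothing time is bounded in terms of the mass and the size of the initial support only, and the bound is optimal. The main tool is a local theorem: a solution which is close in $L^\infty$ to a continuous traveling wave is smooth up to its free boundary.
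\end{abstract}

\maketitle

\section{Introduction, preliminaries and main results}

Our purpose is to determine the long time regularity of solutions to the flux-limited porous medium equation (FLPME)
\begin{equation}\label{flpme}
\frac{\partial u}{\partial t}=\nu\,\dv\left(\frac{u\,\nabla u^m}{\sqrt{1+\frac{\nu^2}{c^2}|\nabla u^m|^2}}\right),\qquad x\in\R^N,\quad \nu,c>0,\quad m\ge1 .
\end{equation}
This is a Darcy flow whose speed cannot exceed $c$. Where the pressure $p=u^m$ has moderate slope, it resembles the porous medium equation (PME). Where the slope is large the flux saturates, and solutions can carry jump discontinuities which travel at speed $c$. The question is which of the two mechanisms prevails in the end.

Flux-saturated equations go back to \cite{Rosenau,CKR,Brenier}; see \cite{survey} for a survey. Entropy solutions were constructed in \cite{ACM,Caselles}, and the growth of their support was studied in \cite{Giacomelli,Calvo,GMP}. Much less is known about regularity for \eqref{flpme}, apart from the short time results of \cite{CC}. The closest work is that of Calvo, Campos, Caselles, S\'anchez and Soler \cite{CCCSS}, in dimension one. They show that each jump has a finite life span. For piecewise Lipschitz data bounded away from zero on an interval, they obtain piecewise smoothness until one of the interfaces becomes continuous. Their change to mass variables, taken from \cite{CCM}, breaks down at that moment, and the later creation of jumps is not excluded. In \cite[Section 7]{CCCSS} they leave open whether there is a complete smoothing effect for large times, like the one they establish inside the support for the relativistic heat equation.

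We answer this question in every dimension, with no regularity or positivity assumption on the datum, and up to the free boundary. Replacing $u^m$ by $\nu u^m/c$ and $t$ by $ct$, we assume that $\nu=c=1$. Let
\[
\beta=\frac1{Nm+2},\qquad P_B(t,x)=\frac{\beta}{2t}\left(r_0^2t^{2\beta}-|x|^2\right),
\]
where $r_0$ is such that the Barenblatt solution $(P_B)_+^{1/m}$ has unit mass. We write $z=(t,x)$, $\nabla$ for derivatives in $x$ and $D$ for derivatives in $z$. Balls are denoted by $B_r$ in $\R^N$ and by $\B_r$ in $\R^{N+1}$.

\begin{theorem}\label{main}
There is a constant $C_*=C_*(N,m)$ with the following property. Let $0\le u_0\in L^\infty(\R^N)$ have mass $M>0$ and support in $\overline B_R$. Let $u$ be the entropy solution of \eqref{flpme} with datum $u_0$, let $p=u^m$ and $\Omega=\{p>0\}$, and set
\begin{equation}\label{T0}
T_0=M^{\frac m{Nm+1}}+\frac{R^{Nm+2}}{M^m}.
\end{equation}
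Then the following statements hold for $t>C_*T_0$.
\begin{enumerate}
\item $u$ is continuous, $\partial\Omega$ is a $C^\infty$ hypersurface, and $p$ is $C^\infty$ in $\Omega$ up to $\partial\Omega$.
\item $\nabla p\ne0$ on $\partial\Omega$, and the section $\Omega(t)$ expands with normal velocity $|\nabla p|/\sqrt{1+|\nabla p|^2}<1$.
\item $\Omega(t)$ is bounded and convex, and $\nabla^2p\le-\frac\beta{2t}I$ in it.
\item Let $L=(M^mT)^\beta$ and $p^T(t,x)=TL^{-2}p(Tt,Lx)$. As $T/T_0\to\infty$, the set $L^{-1}\Omega(T)$ tends to $B_{r_0}$ in Hausdorff distance, and
\[
\sup_{x\in L^{-1}\Omega(T)}\big|D^k(p^T-P_B)(1,x)\big|\to0\qquad\text{for every }k\ge0,
\]
uniformly with respect to $u_0$.
\end{enumerate}
\end{theorem}

The time $T_0$ does not depend on $\|u_0\|_\infty$. Its first term is the time needed to dissolve jumps, and has no analogue for the PME. Its second term is the time needed to forget the geometry of the support. Neither can be improved.

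\begin{theorem}\label{sharp}
There is $c_*=c_*(N,m)>0$ such that, for all $M,R>0$, some datum as in Theorem \ref{main} gives a solution which at time $c_*T_0$ is discontinuous or has disconnected support.
\end{theorem}

The core of the proof is local. We say that $p$ is \emph{$\eta$-close} to a function $P$ in a set if
\[
(P-\eta)_+\le p\le(P+\eta)_+\quad\text{almost everywhere in that set.}
\]
The continuous traveling waves of \cite[Section 3]{CCCSS} have pressure $(\ell_q)_+$, where $\ell_q=q\cdot x+t|q|^2/\sqrt{1+|q|^2}$ and $q\neq0$. Their speeds fill the interval $(0,1)$.

\begin{theorem}\label{flatintro}
For every $q\ne0$ there is $\eta_0>0$ such that the following holds. Let $u$ be an entropy solution with bounded, compactly supported datum. If $u^m$ is $\eta_0r$-close to $\ell_q(\cdot-z_0)$ in $\B_r(z_0)$, then statements (1) and (2) of Theorem \ref{main} hold in $\B_{r/10}(z_0)$.
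\end{theorem}

For the PME, eventual regularity was obtained under non-degeneracy conditions in \cite{CVW,CW,Koch}, and eventual concavity in \cite{LV}; see also \cite{DH} and the recent paper \cite{LWZ}. Kienzler, Koch and V\'azquez \cite{KKV} removed those conditions by proving that flatness implies smoothness, and we follow their overall plan. Their proof rests on the theory of continuous solutions of the PME and on Gaussian kernel estimates. Here solutions need not be continuous, and ellipticity is lost for large gradients as well as at $u=0$, so a different argument is required.

The idea is first to show that smooth positive data never develop singularities. Entropy solutions are then limits of classical solutions of the same equation, and can be compared with barriers in the spirit of \cite{CV}. Flatness is improved by compactness, as in De Silva's method \cite{DeSilva}. Away from the front we use the small perturbation theorem of Savin \cite{Savin} in the parabolic form due to Wang \cite{Wang}. Barriers of bounded slope, which do not see the saturation, carry the information across the front. As in \cite{DSS}, we approximate by polynomials of any degree, and this gives $C^\infty$ regularity directly. Finally, the rescaling method of \cite{FK} shows that every front eventually becomes flat. We do not decide whether jumps can be created before time $C_*T_0$.

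Let us fix some notation. We consider the family of equations
\begin{equation}\label{Eeps}
u_t=\dv\big(u\,\Phi_\eps(\nabla u^m)\big),\qquad \Phi_\eps(\xi)=\frac{\xi}{\sqrt{1+\eps^2|\xi|^2}},\qquad 0\le\eps\le1 .
\end{equation}
For $\eps>0$ this is \eqref{flpme} with $\nu=1$ and $c=1/\eps$. For smooth positive solutions it is equivalent to
\begin{equation}\label{pressure}
\NN[p]:=p_t-m\,p\,A(\nabla p):\nabla^2p-g(\nabla p)=0,
\end{equation}
where $A$ is the Jacobian matrix of $\Phi=\Phi_\eps$ and $g(\xi)=\Phi(\xi)\cdot\xi$. The index $\eps$ is usually omitted. We have $0<A\le I$ and, for $0\le\theta\le1$,
\begin{equation}\label{elem}
|\Phi(\xi)|^2\le g(\xi)\le|\xi|^2,\qquad g(\xi)\ge\theta|\xi|-\theta^2,\qquad|\xi-\Phi(\xi)|\le\eps g(\xi).
\end{equation}
From now on $\ell_q=q\cdot x+g(q)t$, so that $\NN[\ell_q]=0$. The scaling
\begin{equation}\label{scaling}
p\mapsto TL^{-2}p(Tt,Lx)
\end{equation}
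changes $\eps$ into $\eps L/T$, and it changes the mass $M$ into $1$ if $L=(M^mT)^\beta$. In particular $p\mapsto r^{-1}p(z_0+rz)$ preserves the equation. Constants never depend on $\eps$ unless we say so.

The contents are as follows. Section \ref{s:approx} deals with the approximation by positive solutions, and Section \ref{s:barriers} with barriers and the growth of the support. Section \ref{s:linear} studies the linearization at a traveling wave. Theorems \ref{flatintro}, \ref{main} and \ref{sharp} are proved in Sections \ref{s:flat}, \ref{s:general} and \ref{s:sharp} respectively. Section \ref{s:app} is an Appendix with the results that we quote. The restriction $m\ge1$ enters only through those results; our arguments work for all $m>0$.

\section{Approximation by positive solutions}\label{s:approx}

We begin by showing that no singularity is formed in the absence of vacuum.

\begin{proposition}\label{global}
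Let $\eps>0$. A smooth, positive, periodic datum launches a smooth, positive, periodic solution $U$ of \eqref{Eeps} defined for all $t\ge0$.
\end{proposition}

\begin{proof}
By scaling we take $\eps=1$. A local solution exists, stays between the extreme values of its datum, and can be continued as long as its gradient is bounded \cite[Chapters V and VI]{LSU}. Let $w=\log U$, $\xi=\nabla w$, $\lambda=e^{-mw}/m$ and $G=\sqrt{\lambda^2+|\xi|^2}$. Then $\Phi(\nabla U^m)=\xi/G$ and
\[
w_t=\Big(\frac IG-\frac{\xi\otimes\xi}{G^3}\Big):\nabla^2w+b(w,\xi),\qquad b=\frac{|\xi|^2}G+\frac{m\lambda^2|\xi|^2}{G^3}.
\]
Here $\lambda$ lies between two positive constants, $\partial_wG^{-1}=m\lambda^2G^{-3}$, and $|\partial_wb|\le C\lambda^2/G$. At a spatial maximum of $Z=|\nabla w|^2/2$ we have $(\nabla^2w)\xi=0$ and $\nabla^2Z\le0$. Differentiating the equation we find there
\[
Z_t\le-\frac{|\nabla^2w|^2}G+|\xi|^2\Big(\frac{m\lambda^2\Delta w}{G^3}+\partial_wb\Big)\le\frac{Nm^2\lambda^4}{4G}+C\lambda^2|\xi|\le C(1+Z).
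\]
Hence the gradient does not blow up in finite time.
\end{proof}

\begin{definition}
Let $O\subset\R^{N+1}$ be open. We call $p$ a \emph{limit solution} in $O$ if it is the a.e.\ limit of a locally uniformly bounded sequence of smooth positive solutions of \eqref{pressure} in $O$. We denote by $\Omega$ the set of points near which $p$ is a.e.\ bounded below by a positive constant, and we let $\Gamma=O\cap\partial\Omega$.
\end{definition}

Note that if $p$ is $\eta$-close to a continuous function $P$ near $z_0\in\Gamma$, then $|P(z_0)|\le\eta$.

\begin{proposition}\label{approx}
Let $\eps>0$ and let $u$ be an entropy solution of \eqref{Eeps} with bounded, compactly supported datum $u_0$. Let $0\le u_{0,n}\in C_c^\infty(\R^N)$ be uniformly bounded, supported in a fixed ball, and convergent to $u_0$ in $L^1$. Let $U_n$ be the solution of period $n$ whose datum is $u_{0,n}+n^{-N-1}$ in $Q_n=(-n/2,n/2)^N$. Then $U_n(t)\to u(t)$ in $L^1_{loc}(\R^N)$, uniformly on bounded time intervals. In particular $u^m$ is a limit solution in $\{t>0\}$.
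\end{proposition}

\begin{proof}
We use Theorem \ref{t:entropy}. Let $u_n$ be the entropy solution with datum $u_{0,n}$. Then $u_n\le U_n$. On a bounded time interval, $u_n$ is supported in $Q_n$ for large $n$, and conservation of mass gives $\int_{Q_n}|U_n-u_n|(t)=1/n$. Moreover $\|u_n(t)-u(t)\|_1\le\|u_{0,n}-u_0\|_1$.
\end{proof}

The next bound is obtained by a Moser--Alikakos iteration \cite{Alikakos}.

\begin{lemma}\label{moser}
Let $U$ be a smooth positive periodic solution of \eqref{Eeps}, with period at least $1$ and mass per period at most $2$. Then $U(t)\le C(N,m)$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $f=(U-1)_+$ and $E_s=\int f^s$, the integral being over one period. Where $U>1$, inequality \eqref{elem} with $\theta=f/U$ gives
\[
U\,\Phi(\nabla U^m)\cdot\nabla U=\tfrac1mU^{2-m}g(\nabla U^m)\ge f|\nabla f|-\tfrac1mf^2 .
\]
Hence $E_s'\le-(s-1)\int|\nabla f^s|+s^2E_s/m$ for $s\ge2$. The H\"older and Sobolev inequalities give $E_s^{1+1/N}\le C(\int|\nabla f^s|+E_s)E_{s/2}^{2/N}$. Therefore, if $E_{s/2}\le a$ for $t\ge t_1$, then
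\[
E_s'\le-\frac sC\,a^{-2/N}E_s^{1+1/N}+Cs^2E_s\qquad\text{for }t\ge t_1 .
\]
The last term is absorbed when $E_s\ge C's^Na^2$, and it follows that $E_s\le C''s^Na^2$ for $t\ge t_1+1/s$. We start from $E_1\le a_0=2$ and take $s=2^i$. This gives $E_{2^i}\le a_i:=C''2^{iN}a_{i-1}^2$ for $t\ge1-2^{-i}$. Since $a_i^{2^{-i}}$ is bounded, so is $\|f(t)\|_\infty$ for $t\ge1$.
\end{proof}

We now show, by De Giorgi's method, that bounds which hold almost everywhere in the limit hold uniformly along the approximation.

\begin{lemma}\label{degiorgi}
Let $p_n$ be smooth positive solutions of \eqref{pressure} in $O$, with parameters $\eps_n\in[0,1]$. Assume that they are locally uniformly bounded and converge a.e.\ to $p$, and let $\phi\in C(O)$. If $p\le\phi$ a.e., then $(p_n-\phi)_+\to0$ locally uniformly. If $p\ge\phi$ a.e., then $(\phi-p_n)_+\to0$ locally uniformly.
\end{lemma}

\begin{proof}
By continuity of $\phi$ it is enough to prove the following, for $k>2\mu>0$ and a cylinder $Q\Subset O$: if $\pm(p-k)\le-\mu$ a.e.\ in $Q$, then $\pm(p_n-k)\le\mu$ in the concentric half cylinder for large $n$.

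Let $Q_i$ be cylinders which shrink geometrically from $Q$ to the half cylinder. Let $\zeta\in C_c^\infty(Q_i)$ satisfy $0\le\zeta\le1$, $\zeta=1$ in $Q_{i+1}$ and $|D\zeta|\le C2^i$. Put
\[
k_i=k\pm\mu(1-2^{-i}),\qquad f=(p_n-k_i)_\pm,\qquad a_i=|Q_i\cap\{f>0\}|.
\]
We test the equation for $U=p_n^{1/m}$ with $\pm\zeta^2f$. The primitive $H$ of $\pm f$ with respect to $U$ which vanishes on $\{f=0\}$ satisfies $C^{-1}\min\{f,\mu\}^2\le H\le C\chi_{\{f>0\}}$. Using $|\Phi|^2\le g$ and Young's inequality,
\[
\sup_t\int\zeta^2H+\iint_{\{f>0\}}\zeta^2U\,g(\nabla p_n)\le C4^ia_i .
\]
On $\{0<f<\mu\}$ the function $U$ is bounded below, and $|\nabla p_n|\le1+g(\nabla p_n)$. So $v=\zeta^2\min\{f,\mu\}$ satisfies $\sup_t\int v^2+\iint|\nabla v|\le C4^ia_i$. By the Sobolev inequality,
\[
(\mu2^{-i-1})^{1+2/N}a_{i+1}\le\iint v^{1+2/N}\le C\Big(\sup_t\int v^2\Big)^{1/N}\iint|\nabla v|\le C(4^ia_i)^{1+1/N}.
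\]
Thus $a_i\to0$ if $a_0$ is below a threshold independent of $n$. This is the case for large $n$.
\end{proof}

\begin{lemma}\label{interior}
Let $K\subset O$ be compact and let $\Lambda\ge1$. There are $\eta_1>0$ and constants $C_k$ with the following property. Let $P\ge1/\Lambda$ and $\|P\|_{C^2(O)}\le\Lambda$, and let $p$ be a limit solution with $|p-P|\le\eta_1$ a.e.\ in $O$. Then $p$ is a smooth solution near $K$ and $\|p\|_{C^k(K)}\le C_k$ for every $k$. Moreover, for every smooth $\tilde P$,
\begin{equation}\label{linest}
\|p-\tilde P\|_{C^k(K)}\le C\big(\|p-\tilde P\|_{L^\infty(O)}+\|\NN[\tilde P]\|_{C^{2k}(O)}\big),
\end{equation}
where $C$ depends also on $k$ and on bounds for the derivatives of $\tilde P$.
\end{lemma}

\begin{proof}
Let $z_0=(t_0,x_0)$ be in a compact neighborhood of $K$, and let $q=\nabla P(z_0)$ and $\ell=P(z_0)+\ell_q(\cdot-z_0)$. For the approximations $p_n$ and small $r$, set $v=r^{-1}(p_n-\ell)(t_0+r^2t,x_0+rx)$. Then
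\[
v_t=m(\ell+rv)A(q+\nabla v):\nabla^2v+r\big(g(q+\nabla v)-g(q)\big)\quad\text{in }(-1,0]\times B_1,
\]
with $\ell$ evaluated at the rescaled point. By Lemma \ref{degiorgi}, $|v|\le Cr+2\eta_1/r$ for large $n$. If we choose first $r$ and then $\eta_1$ small, Theorem \ref{t:wang} applies. It gives uniform $C^{2,\alpha}$ bounds for $p_n$, and Schauder theory gives bounds of every order. These pass to $p$. Finally, $\NN[p]-\NN[\tilde P]$ is a linear operator applied to $p-\tilde P$, with smooth coefficients and principal part $\partial_t-mpA(\nabla p):\nabla^2$. So \eqref{linest} is an interior Schauder estimate.
\end{proof}

\section{Sub- and super-solutions: growth of the support}\label{s:barriers}

For a compact set $K\subset\R^{N+1}$, let $\partial_pK\subset\partial K$ be the closure of the set of points $(t,x)\in K$ for which no cylinder $(t-r,t]\times B_r(x)$ is contained in $K$.

\begin{lemma}\label{barrier}
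Let $p$ be a limit solution in $O$, let $K\subset O$ be compact, and let $\psi$ be smooth near $K$.
\begin{enumerate}
\item Assume that $\psi_t>m\psi_+A(\nabla\psi):\nabla^2\psi+g(\nabla\psi)$ in $K$, and that $p\le\psi_+$ a.e.\ near $\partial_pK$. Then $p\le\psi_+$ a.e.\ in $K$.
\item Assume that $\NN[\psi]<0$ in $K\cap\{\psi\ge0\}$, and that $p\ge\psi$ a.e.\ near $\partial_pK$. Then $p\ge\psi$ a.e.\ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_n$ be the approximations and let $\eta>0$ be small. In case (2), Lemma \ref{degiorgi} gives $p_n>\psi-\eta$ on $\partial_pK$ for large $n$. At a first contact point in $K$ we would have $\psi-\eta=p_n>0$ and $0=\NN[p_n]\le\NN[\psi-\eta]<0$. So there is no contact, and we let $n\to\infty$ and $\eta\to0$.

In case (1) we replace $\psi_+$ by a positive super-solution. For $0<\kappa<1$, let $F:\R\to(1,\infty)$ solve $F'=1-F^{-\kappa}$ with $F(0)=2$. Then $0<F'<1$ and $FF''/F'\le\kappa$. Moreover $\delta F(s/\delta)\to s_+$ locally uniformly as $\delta\to0$. Let $\Psi=\delta F((\psi+\eta)/\delta)$, $\theta=F'((\psi+\eta)/\delta)$ and $\xi=\nabla\psi$. Since $A\le I$ and $\Phi(\theta\xi)\cdot\xi\le g(\xi)$,
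\[
\theta^{-1}\NN[\Psi]\ge\psi_t-m\Psi A(\theta\xi):\nabla^2\psi-m\kappa|\xi|^2-g(\xi).
\]
We have $\Psi(1-\theta)=\Psi^{1-\kappa}\delta^\kappa$, so $\Psi A(\theta\xi)\to(\psi+\eta)_+A(\xi)$ uniformly as $\delta\to0$. Thus, if $\eta$ and $\kappa$ are small and then $\delta$ is small, we have $\NN[\Psi]>0$ and $\Psi>\psi_+$ in $K$. By Lemma \ref{degiorgi}, $p_n<\Psi$ on $\partial_pK$ for large $n$. The first contact argument gives $p_n<\Psi$ in $K$. We let $n\to\infty$, $\delta\to0$ and $\eta\to0$ in this order.
\end{proof}

In the rest of this section $u$ is an entropy solution of \eqref{Eeps}, with $\eps>0$ and a bounded datum supported in $\overline B_R$. We let $\varrho(t)$ be the least radius such that $\supp u(s)\subset\overline B_{\varrho(t)}$ for all $s\le t$.

\begin{lemma}\label{tail}
Let $0<t_1<t_2$, $h>0$ and $r>\varrho(t_1)$. If $u^m\le h$ a.e.\ near $[t_1,t_2]\times\partial B_r$, then $\varrho(t_2)\le r+3\sqrt{ht_2}$.
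\end{lemma}

\begin{proof}
Let $a=\sqrt{h/t_2}$ and $\psi=h+a(r+2a(t-t_1)-|x|)$. This function is concave in $x$, and $\psi_t=2a^2>g(\nabla\psi)$. We apply Lemma \ref{barrier}(1) in $[t_1,t_2]\times\{r\le|x|\le L\}$ with $L$ large. By Theorem \ref{t:entropy}, $u$ vanishes near the bottom and near the outer boundary of this set. On the rest of the inner boundary $\psi>h$. Hence $u^m\le\psi_+$, and $\psi_+=0$ for $|x|\ge r+3\sqrt{ht_2}$.
\end{proof}

\begin{corollary}\label{growth}
Assume that $u$ has unit mass and let $t_\eps=\eps^{1/(1-\beta)}$. Then, with $C=C(N,m)$,
\[
u(t)\le Ct^{-N\beta}\quad\text{for }t\ge t_\eps,\qquad\varrho(t)\le R+Ct^\beta\quad\text{for }t>0 .
\]
On any interval $[t_\eps,T]$, the first bound holds also for the functions $U_n$ of Proposition \ref{approx} when $n$ is large.
\end{corollary}

\begin{proof}
The scaling \eqref{scaling} with $L=T^\beta$ preserves the mass and changes $\eps$ into $\eps T^{\beta-1}$, which is at most $1$ if $T\ge t_\eps$. So the first bound follows from Lemma \ref{moser}. For $t\le2t_\eps$ we have $\varrho(t)\le R+t/\eps\le R+2t^\beta$. For $2t_\eps\le t_1<t_2\le2t_1$ we use Lemma \ref{tail} with $h=Ct_1^{-Nm\beta}$, and we get $\varrho(t_2)\le\varrho(t_1)+Ct_1^\beta$. We conclude by summing over dyadic intervals.
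\end{proof}

\section{The linearized problem at a traveling wave}\label{s:linear}

The linearization of $\NN$ at $\ell=\ell_q$, $q\ne0$, is
\[
\LL w=w_t-m\,\ell\,A(q):\nabla^2w-\big(\Phi(q)+A(q)q\big)\cdot\nabla w .
\]
It maps homogeneous polynomials of degree $i$ in $z$ to homogeneous polynomials of degree $i-1$. After a rotation $q=|q|e_N$. Then $A(q)$ is diagonal, with entries $W^{-1},\dots,W^{-1},W^{-3}$, where $W=\sqrt{1+\eps^2|q|^2}$. For $\kappa>0$ we introduce the coordinates
\begin{equation}\label{coord}
\tau=\kappa|q|W^{-3}t,\qquad y'=\kappa W^{-1}(x_1,\dots,x_{N-1}),\qquad y=\kappa\ell/|q| ,
\end{equation}
and we write $Y=(\tau,y')$ for the tangential variables. Then $\LL$ is a positive multiple of
\[
\LL_0=\partial_\tau-my(\Delta'+\partial_y^2)-\partial_y ,
\]
where $\Delta'$ acts on $y'$. For $m>1$ this operator has the bounded non-smooth solution $y^{1-1/m}$, so a condition at $y=0$ is needed. We state it in the form in which barriers will produce it.

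\begin{proposition}\label{linear}
Let $w$ be a smooth solution of $\LL_0w=0$ in $\{|Y|<1,\ 0<y<1\}$ with $|w|\le1$. For $|Y|<3/4$ define
\[
w^\lambda_\pm(Y,y)=\max_{|h|\le1/4}\big(\pm w(Y+h,y)-\lambda|h|^2\big).
\]
Assume that for every $\lambda\ge32$ there is $K_\lambda$ such that $w_\pm^\lambda+K_\lambda y$ is non-decreasing in $y\in(0,1/2)$. Let $s_0=\min\{1/24,1/(2mN)\}$. Then $w$ is smooth up to $y=0$ in $\{|Y|\le1/4,\ 0\le y\le s_0\}$, and its derivatives there are bounded in terms of $N$, $m$ and their order.
\end{proposition}

\begin{proof}
Let $a=1/m$, and let $\omega$ be a mollifier in the variable $Y$, supported in $\{|Y|<1/8\}$. We work in $\{|Y|<5/8,\ 0<y<1/2\}$.

\step{Step 1. The function $\omega*w$ is Lipschitz in $y$.}
Being a supremum of solutions, $w_\pm^\lambda$ is a sub-solution in the sense of distributions for $y>0$. It is locally Lipschitz, and $|w_\pm^\lambda|\le1$. So $v=\omega*w_\pm^\lambda$ satisfies
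\[
myv_{yy}+v_y\ge v_\tau-my\Delta'v\ge-C_\omega,
\]
with $C_\omega$ independent of $\lambda$. This says that $y^a(v_y+C_\omega)$ is non-decreasing in $y$. As $v_y\ge-K_\lambda$, its limit at $y=0$ is non-negative. Hence $v_y\ge-C_\omega$. Letting $\lambda\to\infty$ for both signs, we obtain $|\partial_y(\omega*w)|\le C_\omega$.

\step{Step 2. Normal derivatives.}
Now let $v=\omega*w$ and $f=v_\tau-my\Delta'v$. Then $(y^av_y)_y=ay^{a-1}f$, and $y^av_y\to0$ as $y\to0$ by Step 1. Hence
\begin{equation}\label{ode}
v_y(Y,y)=a\int_0^1\sigma^{a-1}f(Y,\sigma y)\,d\sigma .
\end{equation}
By differentiation and induction on the number of $y$-derivatives, this formula bounds all derivatives of $v$ in terms of the tangential ones. In particular $v$ is smooth up to $y=0$. It remains to bound the tangential derivatives independently of $\omega$.

\step{Step 3. Tangential derivatives.}
Let $V$ be a tangential derivative of $\pm v$ of order $j\ge1$, so that $\LL_0V=0$. After a dilation, $\LL_0$ is uniformly parabolic in the ball of center $(Y,y)$ and radius $y/2$. Since $|v|\le1$, this gives $|V|\le C_jy^{-j}$ for $|Y|\le1/2$ and $y\le s_0$. Let
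\[
\theta=\tfrac14-|Y|^2+3(y-s_0),\qquad E=\{\theta\ge0,\ 0\le y\le s_0\}.
\]
In $E$ we have $\LL_0\theta\le-1$ and $|\nabla\theta|^2\le10$, where $\nabla$ acts on $(y',y)$. Suppose that $\theta^jV$ has a positive maximum over $E$ at a point with $y<s_0$. At that point $\LL_0(\theta^jV)\ge0$; this is true also if $y=0$, because then $\partial_y(\theta^jV)\le0$. Moreover $y\nabla(\theta^jV)=0$. Thus
\[
0\le\LL_0(\theta^jV)=j\theta^{j-1}V\Big(\LL_0\theta+m(j+1)\,y\,\frac{|\nabla\theta|^2}\theta\Big),
\]
which forces $\theta\le10m(j+1)y$. So $\theta^jV\le C_j'$ at the maximum, and the same is clear if the maximum is at $y=s_0$. As $\theta\ge1/16$ for $|Y|\le1/4$, we get $V\le C_j''$ there. We use \eqref{ode} and let $\omega$ tend to the Dirac mass.
\end{proof}

\section{Smoothing effects: the case of flat fronts}\label{s:flat}

By Proposition \ref{approx} and scaling, the following result contains Theorem \ref{flatintro}.

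\begin{theorem}\label{flat}
Given $\Lambda\ge1$ there are $\eta_0>0$ and constants $C,C_k$, depending only on $N,m,\Lambda$ and $k$, with the following property. Let $0\le\eps\le1$, $1/\Lambda\le|q|\le\Lambda$ and $0<\eta\le\eta_0$. Let $p$ be a limit solution in $\B_1$ which is $\eta$-close to $\ell_q$. Then, in $\B_{1/10}$, the function $p$ is continuous, $\Omega=\{p>0\}$, $\Gamma$ is a smooth graph, $p$ is smooth up to $\Gamma$, and
\[
|Dp-D\ell_q|\le C\eta\le\tfrac1{10}|q|,\qquad|D^kp|\le C_k\qquad\text{in }\Omega .
\]
Moreover $p_t=g(\nabla p)$ on $\Gamma$.
\end{theorem}

\subsection{Improvement of flatness}
Fix $k\ge1$. Let $\mathcal P_k$ be the space of polynomials in $z$ of degree at most $k$ which vanish at $0$, and let $\|P\|$ be the sum of the absolute values of the coefficients. We call $P\in\mathcal P_k$ \emph{admissible} if $\NN[P]=O(|z|^k)$ at the origin. This property is preserved by $P\mapsto r^{-1}P(r\,\cdot)$. For $k=1$ the admissible polynomials are the functions $\ell_q$.

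\begin{lemma}\label{improve}
Given $k$ and $\Lambda$, there are $\rho\in(0,1/2)$, $\delta>0$ and $C$ such that the following holds. Let $1/\Lambda\le|q|\le\Lambda$ and $0<\eta\le\delta$, and let $P\in\mathcal P_k$ be admissible, with
\[
\|P-\ell_q\|\le\delta,\qquad\|\NN[P]\|_{C^2(\B_1)}\le\delta\eta .
\]
Let $p$ be a limit solution which is $\eta$-close to $P$ in $\B_1$, with $0\in\Gamma$. Then $p$ is $\eta\rho^{k+1/2}$-close in $\B_\rho$ to an admissible $P'\in\mathcal P_k$ with $\|P'-P\|\le C\eta$.
\end{lemma}

\begin{proof}
The constants $\rho$ and $C$ are fixed in Step 4, in terms of $N,m,k,\Lambda$ only. Suppose that the statement fails for some $\eps_j,q_j,\eta_j,P^j,p^j$ with $\delta_j\to0$. We may assume that $\eps_j\to\eps$ and $q_j\to q$. Let $\ell$ and $\LL$ correspond to these limits, so that $P^j\to\ell$. We use the coordinates \eqref{coord}, with $\kappa=\kappa(\Lambda)$ so large that $\{|Y|\le1,\ |y|\le1\}\subset\B_{1/2}$. This change of variables and its inverse are bounded in terms of $\Lambda$.

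\step{Step 1. Compactness away from the front.}
By Lemma \ref{interior}, $p^j\to\ell$ smoothly on compact subsets of $\B_1\cap\{y>0\}$. On these sets $w^j=(p^j-P^j)/\eta_j$ satisfies $|w^j|\le1$, and it is bounded in $C^1$ by \eqref{linest}. It solves a linear equation whose coefficients converge smoothly to those of $\LL$, and whose right hand side $-\NN[P^j]/\eta_j$ tends to zero. So a subsequence converges locally uniformly to a smooth function $w$ with $|w|\le1$ and $\LL_0w=0$.

\step{Step 2. Barriers across the front.}
Let $G=\{|Y-Y_0|\le r,\ |y|\le s\}$ be contained in $\{|Y|\le1,\ |y|\le1\}$, and let $\varphi$ be a smooth function such that, within $G$,
\begin{equation}\label{test}
\LL_0\varphi>0\ \text{ if }y\ge0,\qquad\varphi>1\ \text{ if }|Y-Y_0|=r,\qquad\varphi>w\ \text{ if }y=s .
\end{equation}
We claim that $p^j\le(P^j+\eta_j\varphi)_+$ a.e.\ in $G$ for large $j$. In particular $w\le\varphi$ in $G\cap\{y>0\}$.

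Let $\psi=P^j+\eta_j\varphi$ and $K=G\cap\{P^j\ge-2\eta_j\}$. Since $p^j=0$ where $P^j<-\eta_j$, it suffices to work in $K$. There $y\ge-o(1)$, and
\[
\NN[\psi]=\NN[P^j]+\eta_j(\LL\varphi+o(1))=\eta_j(\LL\varphi+o(1)).
\]
Replacing the coefficient $\psi$ by $\psi_+$ changes this by $o(\eta_j)$, because $|\psi_+-\psi|\le C\eta_j$ in $K$ and $\nabla^2\psi\to0$. So the differential inequality of Lemma \ref{barrier}(1) holds for large $j$. The boundary of $K$ has three parts. Near $\{P^j=-2\eta_j\}$ we have $p^j=0$. Near $\{|Y-Y_0|=r\}$ we have $p^j\le(P^j+\eta_j)_+\le\psi_+$. Near $\{y=s\}$ we have $p^j\le\psi$ by Step 1. The claim follows.

Similarly, suppose that $\LL_0\varphi<0$, $\varphi<-1$ and $\varphi<w$ on the three sets in \eqref{test}. Then $p^j\ge P^j+\eta_j\varphi$ a.e.\ in $G$ for large $j$. This follows from Lemma \ref{barrier}(2) with $K=G$, since $\{\psi\ge0\}\subset\{y\ge-o(1)\}$.

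\step{Step 3. Regularity of $w$.}
Let $\lambda\ge32$, $|Y_0|<3/4$, $r=1/4$, $s<1/2$ and $\mu>0$. With $K_\lambda=\lambda(1+mN)$, the function
\[
\varphi=w_+^\lambda(Y_0,s)+\mu+\lambda|Y-Y_0|^2+K_\lambda(s-y)
\]
satisfies \eqref{test}. Hence $w\le\varphi$ for $0<y\le s$. We maximize in $Y$ and let $\mu\to0$, which gives $w_+^\lambda(Y_0,y)\le w_+^\lambda(Y_0,s)+K_\lambda(s-y)$. Lower barriers give the same for $w_-^\lambda$. So Proposition \ref{linear} applies. Let $\pi$ be the Taylor polynomial of $w$ of degree $k$ at the origin. Then $\LL\pi=0$, the coefficients of $\pi$ are bounded by a constant $C_1\geq1$ which depends only on $N,m,k,\Lambda$, and for $r\le s_0$
\[
|w-\pi|\le C_1r^{k+1}\qquad\text{in }\{|Y|\le2r,\ 0<y\le r\}.
\]

\step{Step 4. Improved closeness.}
Let $\chi(Y)\ge0$ be smooth, equal to zero for $|Y|\le r$, and larger than $1+|\pi|$ for $|Y|=2r$, $|y|\le r$. Choose $K_1>\max_{|Y|\le2r,\,|y|\le r}|\LL_0\chi|$, and then $s\le r$ with $2K_1s\le C_1r^{k+1}$. Step 2 applies in $\{|Y|\le2r,\ |y|\le s\}$ to the two functions
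\[
\pi\pm\big(2C_1r^{k+1}+\chi+K_1(s-y)\big).
\]
For $s\le y\le r$ we use Step 1. For $y\le-s$ we have $p^j=0$ and $P^j+\eta_j\pi<0$ when $j$ is large. Altogether, $p^j$ is $3C_1r^{k+1}\eta_j$-close to $P^j+\eta_j\pi$ in $\{|Y|<r,\ |y|<r\}$ for large $j$. Since $0$ is a free boundary point of $p^j$, it follows that $|\pi(0)|\le3C_1r^{k+1}$.

Let $\pi_0=\pi-\pi(0)\in\mathcal P_k$. The last box contains $\B_\rho$, where $\rho$ is a multiple of $r$ depending only on $\Lambda$. We fix $r$ so small that $\rho<1/2$ and $7C_1r^{k+1}\le\rho^{k+1/2}$. Then $p^j$ is $\frac67\eta_j\rho^{k+1/2}$-close to $P^j+\eta_j\pi_0$ in $\B_\rho$. We also fix $C$, in terms of $C_1$, so that $\|\pi_0\|\le C-1$.

\step{Step 5. Correction of the polynomial.}
Let $\mathcal G_\eps(P)$ be the Taylor polynomial of $\NN[P]$ of degree $k-1$ at the origin. It depends smoothly on $\eps$ and $P\in\mathcal P_k$, and its differential with respect to $P$ at $\ell$ is $\LL$. This differential is onto the polynomials of degree at most $k-1$. Indeed, $\LL(t^{i+1}x^\gamma)$ equals $(i+1)t^ix^\gamma$ plus monomials of the same degree with a higher power of $t$. Now $\mathcal G_{\eps_j}(P^j)=0$ and $\LL\pi_0=0$, so $\mathcal G_{\eps_j}(P^j+\eta_j\pi_0)=o(\eta_j)$. The implicit function theorem gives an admissible $P'=P^j+\eta_j\pi_0+o(\eta_j)$. For large $j$ it satisfies the conclusion of the lemma, which is a contradiction.
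\end{proof}

\begin{corollary}\label{expansion}
Given $k$ and $\Lambda$, there are $\bar\eta_k>0$ and $C_k$ such that the following holds. Let $1/\Lambda\le|q|\le\Lambda$ and $0<\eta\le\bar\eta_k$. Let $p$ be a limit solution which is $\eta$-close to $\ell_q$ in $\B_1$, with $0\in\Gamma$. Then there is an admissible $P\in\mathcal P_k$ with $\|P-\ell_q\|\le C_k\eta$, such that $p$ is $C_k\eta r^{k+1/2}$-close to $P$ in $\B_r$ for all $r\le1$.
\end{corollary}

\begin{proof}
Let $P\in\mathcal P_k$ be admissible and near $\ell_q$. We have $\NN[P]=\LL(P-\ell_q)+O(\|P-\ell_q\|^2)$ in $C^k(\B_1)$, and the first term has degree at most $k-1$. Hence $|D^k\NN[P]|\le C\|P-\ell_q\|^2$. By Taylor's formula,
\begin{equation}\label{residual}
\big\|\NN[r^{-1}P(r\,\cdot)]\big\|_{C^2(\B_1)}\le C\|P-\ell_q\|^2r^k\qquad\text{for }r\le1
\end{equation}
(for $k=1$ the left hand side is zero).

Let $r_i=\rho^i$ and $P_0=\ell_q$. We construct admissible polynomials $P_i$ such that $p$ is $\eta r_i^{k+1/2}$-close to $P_i$ in $\B_{r_i}$, and such that the coefficients of degree $d$ of $P_{i+1}-P_i$ are at most $C\eta r_i^{k+1/2-d}$. Given $P_0,\dots,P_i$, these bounds imply $\|P_i-\ell_q\|\le C'\eta$. The function $r_i^{-1}p(r_i\,\cdot)$ is $\eta r_i^{k-1/2}$-close to $r_i^{-1}P_i(r_i\,\cdot)$ in $\B_1$. By \eqref{residual}, the residual of this polynomial is at most $C''\eta^2r_i^k\le\delta\eta r_i^{k-1/2}$, provided that $\bar\eta_k$ is small. So Lemma \ref{improve} applies and gives $P_{i+1}$. The limit $P$ of the $P_i$ is admissible, and $|P-P_i|\le C\eta r_i^{k+1/2}$ in $\B_{r_i}$.
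\end{proof}

\subsection{Proof of Theorem \ref{flat}}\mbox{}

\step{Step 1. Expansions at the free boundary.}
Let $z_0\in\Gamma\cap\B_{1/2}$. Then $|\ell_q(z_0)|\le\eta$, so $p$ is $2\eta$-close to $\ell_q(\cdot-z_0)$ in $\B_{1/2}(z_0)$. By Corollary \ref{expansion} with $k=1$, there is $q_0$ with $|q_0-q|\le C\eta$ such that
\begin{equation}\label{first}
p\ \text{ is }\ C\eta r^{3/2}\text{-close to }\ \ell_{q_0}(\cdot-z_0)\ \text{ in }\B_r(z_0),\qquad r\le1/2 .
\end{equation}
After rescaling, the flatness at scale $r$ is $C\eta r^{1/2}$. So, for every $k$, Corollary \ref{expansion} (with $2\Lambda$) applies at a scale which depends only on $k,N,m,\Lambda$. It gives an admissible $P\in\mathcal P_k$ with $\|P\|\le C_k$ such that
\begin{equation}\label{kth}
p\ \text{ is }\ C_kr^{k+1/2}\text{-close to }\ P(\cdot-z_0)\ \text{ in }\B_r(z_0),\qquad r\le1/2 .
\end{equation}
The larger values of $r$ are covered by increasing $C_k$. Note that $\eta_0$ does not depend on $k$.

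\step{Step 2. Bounds for the derivatives.}
Let $z\in\B_{1/10}\setminus\Gamma$. Since $\Gamma$ meets $\B_{C\eta}$, there is a nearest point $z_0\in\Gamma$, with $d=|z-z_0|\le1/8$. Put $\hat p=d^{-1}p(z_0+d\,\cdot)$ and $\hat z=(z-z_0)/d$. By \eqref{first}, $\hat p$ is $C\eta$-close to $\ell_{q_0}$ in $\B_2$. The ball $\B_1(\hat z)$ does not meet the free boundary of $\hat p$.

If $z\notin\Omega$, then $\ell_{q_0}\le C\eta$ in that ball. Hence $\ell_{q_0}\le-1/(8\Lambda)$ and $\hat p=0$ in $\B_{1/2}(\hat z)$, provided that $\eta_0$ is small.

If $z\in\Omega$, then $\ell_{q_0}\ge-C\eta$ in $\B_1(\hat z)$, so $\ell_{q_0}\ge1/(8\Lambda)$ in $\B_{1/2}(\hat z)$. Lemma \ref{interior} shows that $\hat p$ is smooth near $\hat z$. Estimate \eqref{linest} with $\tilde P=\ell_{q_0}$ gives $|Dp(z)-D\ell_q|\le C\eta$. Next take $\tilde P=d^{-1}P(d\,\cdot)$, with $P$ from \eqref{kth}. In $\B_{1/2}(\hat z)$ we have $|\hat p-\tilde P|\le C_kd^{k-1/2}$, and $\|\NN[\tilde P]\|_{C^{2k}}\le C_kd^k$ because $P$ is admissible. By \eqref{linest}, $|D^k(\hat p-\tilde P)(\hat z)|\le C_kd^{k-1/2}$. Scaling back,
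\[
|D^kp(z)-D^kP(z-z_0)|\le C_kd^{1/2},
\]
so that $|D^kp(z)|\le C_k$.

\step{Step 3. Conclusion.}
We set $p=0$ on $\Gamma$. By Step 2 and \eqref{first}, $p$ is continuous in $\B_{1/10}$ and vanishes outside $\Omega$. We take $\eta_0$ so small that $C\eta_0\le|q|/10$. Then $p$ increases in $\Omega$ along a fixed cone of directions around $D\ell_q$. Thus $\Gamma$ is a Lipschitz graph and $\Omega$ lies on one side of it. As all its derivatives are bounded, $p|_\Omega$ extends locally to a smooth function \cite[Chapter VI]{Stein}. The extension vanishes on $\Gamma$ and has non-zero derivative in the direction $D\ell_q$. So $\Gamma$ is smooth by the implicit function theorem. Letting $z\to\Gamma$ in \eqref{pressure} gives $p_t=g(\nabla p)$. \qed

\section{Smoothing effects: the general situation}\label{s:general}

We now show that every solution becomes flat. After rescaling, large times correspond to small $\eps$ and concentrated data.

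\begin{proposition}\label{barenblatt}
For every $\eta>0$ there is $\delta=\delta(\eta,N,m)>0$ such that the following holds. Let $0<\eps\le\delta$, and let $u$ be an entropy solution of \eqref{Eeps} whose datum is bounded, has unit mass and is supported in $\overline B_\delta$. Then $u^m$ is $\eta$-close to $P_B$ in $(1/2,2)\times\R^N$.
\end{proposition}

\begin{proof}
Consider a sequence of such solutions $u^j$ with $\delta_j\to0$. Let $p^j$ be their pressures and $\varrho^j(t)$ their radii. It is enough to show that the conclusion holds for large $j$.

\step{Step 1. Convergence in $L^1_{loc}$.}
By Proposition \ref{approx} and Corollary \ref{growth}, there are smooth positive solutions $U=U^j$ of \eqref{Eeps} with $U^j-u^j\to0$ in $L^1_{loc}$, and with $U^j\le Ct^{-N\beta}$ for $t_{\eps_j}\le t\le j$. Test their equation with $\zeta^2U^m$, where $\zeta\in C_c^\infty(\{t>0\})$, and use $|\Phi|^2\le g$. We find that $Ug(\nabla U^m)$ is bounded in $L^1_{loc}(\{t>0\})$. By \eqref{elem}, so are $\nabla U^{m+1}$ and the flux $U\Phi(\nabla U^m)$, and
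\[
U\,\Phi(\nabla U^m)-\tfrac m{m+1}\nabla U^{m+1}\to0\qquad\text{in }L^1_{loc}.
\]
Since $|a-b|^{m+1}\le|a^{m+1}-b^{m+1}|$, spatial translations of $U^j$ are equicontinuous in $L^1_{loc}$. Mollifying the equation in $x$ and using the bound on the flux, we get the same for time translations. So a subsequence converges in $L^1_{loc}$ and a.e.\ to a distributional solution $u^\infty$ of $u_t=\frac m{m+1}\Delta u^{m+1}$.

By Corollary \ref{growth}, for a.e.\ $t$ the function $u^\infty(t)$ has unit mass, is bounded by $Ct^{-N\beta}$ and is supported in $\overline B_{Ct^\beta}$. As $Nm\beta<1$, Theorem \ref{t:pierre} applies, and $u^\infty=(P_B)_+^{1/m}$. Hence the whole sequence converges.

\step{Step 2. Uniform convergence.}
Let $K\subset\{t>0\}$ be a compact cylinder. The norm of $L^\infty(K)$ is lower semicontinuous under a.e.\ convergence. So in Step 1 we may also require that
\[
\|p^j-(P_B)_+\|_{L^\infty(K)}\le\|(U^j)^m-(P_B)_+\|_{L^\infty(K)}+1/j .
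\]
Lemma \ref{degiorgi}, applied to a.e.\ convergent subsequences, shows that the right hand side tends to zero.

\step{Step 3. Convergence of the supports.}
By Corollary \ref{growth}, there is $t_1\in(0,1/2)$ such that $\varrho^j(t_1)<r_02^{-\beta}$ for large $j$. Let $t_2\in[1/2,2]$ and $r=r_0t_2^\beta$. Then $P_B\le0$ on $[t_1,t_2]\times\partial B_r$. By Step 2, $p^j\le h_j$ a.e.\ near this set, where $h_j\to0$ does not depend on $t_2$. Lemma \ref{tail} gives $\varrho^j(t_2)\le r_0t_2^\beta+3\sqrt{2h_j}$. So for large $j$ and $1/2<t<2$ we have $p^j=0$ where $P_B\le-\eta/2$. On the remaining set, $|p^j-(P_B)_+|\le\eta/2$ by Step 2. This is the claimed closeness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $p^T$ is the pressure of an entropy solution of \eqref{Eeps} with unit mass. Its parameter and the radius of its initial support are
\[
\eps=\frac LT=\Big(\frac{M^m}{T^{Nm+1}}\Big)^\beta,\qquad\frac RL=\Big(\frac{R^{Nm+2}}{M^mT}\Big)^\beta .
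\]
Both tend to zero as $T/T_0\to\infty$. By Proposition \ref{barenblatt}, $p^T$ is $\eta$-close to $P_B$ in $(1/2,2)\times\R^N$, where $\eta\to0$ uniformly in $u_0$. This gives the convergence of the supports. It remains to study $p^T$ near $t=1$. We write $\Omega^T$ for its positivity set.

\step{Step 1. Smoothness.}
Let $z_0=(1,x_0)$ with $|x_0|=r_0$, and let $q=-\beta x_0$. Then $DP_B(z_0)=(|q|^2,q)$ and $g(q)=|q|^2+O(\eps^2)$. So $r^{-1}p^T(z_0+r\,\cdot)$ is $(Cr+\eta/r+C\eps^2)$-close to $\ell_q$ in $\B_1$. We fix $r=r(N,m)$ small. If $T/T_0$ is large, Theorem \ref{flat} applies in every ball $\B_{r/10}(z_0)$. Near $\{1\}\times\overline B_{r_0-r/20}$ the function $P_B$ is bounded below, and Lemma \ref{interior} applies. Near $\{1\}\times\{|x|\ge r_0+r/20\}$ we have $p^T=0$. Hence, if $T/T_0$ exceeds a constant depending only on $N$ and $m$, statement (1) holds near $t=1$, with $|D^kp^T|\le C_k$ in $\Omega^T$ for all $k$. On the free boundary $\nabla p\ne0$ and $p_t=g(\nabla p)$. The normal velocity is $p_t/|\nabla p|$, so (2) follows.

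\step{Step 2. Convergence of the derivatives.}
In $\Omega^T$ the function $f=p^T-P_B$ satisfies $|f|\le\eta$, and its derivatives are bounded near $t=1$. By the gradient bound in Theorem \ref{flat}, each point of $\Omega^T\cap\{t=1\}$ is the vertex of a truncated cone of fixed size contained in $\Omega^T$. We use Taylor's formula in the part of the cone within distance $h$ of the vertex, together with the equivalence of norms on polynomials of degree $k$. This gives $|D^kf|\le C_k(\eta h^{-k}+h)$ at the vertex for all small $h$. Statement (4) follows.

\step{Step 3. Convexity.}
We have $\nabla P_B(1,x)=-\beta x$. By (4), after increasing $C_*$, we have $\nabla^2p^T\le-\frac\beta2I$ in $\Omega^T(1)$, and $x\cdot\nabla p^T<0$ in $\Omega^T(1)\setminus B_{r_0/2}$. Since $B_{r_0/2}\subset\Omega^T(1)$, the second inequality shows that $\Omega^T(1)$ is star-shaped. For $N\ge2$, the first shows that its boundary has positive principal curvatures. A connected open set which is locally convex is convex. Scaling back gives (3).
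\end{proof}

\section{Persistent singularities: the smoothing time is optimal}\label{s:sharp}

Here $\eps=1$. An explicit sub-solution bounds from below the life span of a discontinuous interface.

\begin{proposition}\label{jump}
Let $u_0=M|B_R|^{-1}\chi_{B_R}$, $K=(M/|B_1|)^m$ and $r=R+t$. Then $u(t)=0$ outside $B_r$, and
\[
u^m(t,x)\ge\psi(t,x):=Kr^{-Nm}-r+\sqrt{r^2-|x|^2}\qquad\text{for a.e.\ }x\in B_r .
\]
In particular $u(t)$ is discontinuous on $\partial B_r$ as long as $R+t<K^{1/(Nm+1)}$.
\end{proposition}

\begin{proof}
The first assertion is part of Theorem \ref{t:entropy}. Let $S=\sqrt{r^2-|x|^2}$ and $h=Kr^{-Nm}-r$. In $\{|x|<r\}$ we have $\Phi(\nabla\psi)=-x/r$, and therefore
\[
\NN[\psi]=h'+\frac{Nm}r\,h+(1+Nm)\frac Sr=(1+Nm)\Big(\frac Sr-1\Big)\le0 .
\]
For $\mu>0$ it follows that $\NN[\psi-\mu t]<0$. In Proposition \ref{approx} we take $u_{0,n}\ge u_0$. Then $U_n^m(0)>KR^{-Nm}\ge\psi(0)$ in $\overline B_R$. Consider a first contact of $\psi-\mu t$ with $U_n^m$ in $\{|x|\le r\}$. It cannot occur on $|x|=r$, because there $\psi$ increases inwards with infinite slope while $U_n^m$ is smooth. It cannot occur in $|x|<r$, because $\NN[\psi-\mu t]<0$. So $U_n^m>\psi-\mu t$. We let $n\to\infty$ and $\mu\to0$.
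\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $R_M=K^{1/(Nm+1)}$, which is a constant multiple of $M^{m/(Nm+1)}$. If $R\le R_M/2$, then $T_0\le CR_M$. The solution of Proposition \ref{jump} is discontinuous for all $t<R_M/2$.

If $R>R_M/2$, then $T_0\le CR^{Nm+2}M^{-m}$. Let $u_0=u_0^++u_0^-$, where $u_0^\pm\ge0$ is bounded, has mass $M/2$ and is supported in $B_{R/4}(\pm Re_1/2)$. Let $u^\pm$ be the corresponding solutions. By Corollary \ref{growth} and scaling, $u^\pm(t)$ is supported in the concentric ball of radius $R/4+C(M^mt)^\beta$. These two balls are disjoint for $t\le R^{Nm+2}M^{-m}/C'$. For such times $u\ge u^++u^-$ by comparison, and equality holds by conservation of mass. So the support of $u(t)$ is disconnected.
\end{proof}

\section{Appendix: Entropy solutions and other quoted results}\label{s:app}

\subsection{Entropy solutions}
We use the notion of entropy solution of \cite{ACM,Caselles}, which is recalled in the Appendix of \cite{CCCSS}. Only the following properties are needed.

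\begin{theorem}\label{t:entropy}
For every $0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ there is a unique entropy solution $u\in C([0,\infty);L^1(\R^N))$ of \eqref{flpme}. Moreover:
\begin{enumerate}
\item Two entropy solutions satisfy $\|(u(t)-\bar u(t))_+\|_1\le\|(u_0-\bar u_0)_+\|_1$.
\item If $\supp u_0\subset\overline B_R$, then $\supp u(t)\subset\overline B_{R+ct}$, and the mass is conserved.
\item If $u_0$ has compact support and $U$ is a bounded, smooth, positive solution of \eqref{flpme} with $U(0)\ge u_0$, then $U(t)\ge u(t)$ for all $t>0$.
\end{enumerate}
\end{theorem}

Well-posedness and (1) are proved in \cite{ACM,Caselles}. For the speed of propagation see \cite{Giacomelli,Calvo}. Conservation of mass follows from it, because the equation holds in the sense of distributions. Statement (3) is the comparison principle of \cite{Giacomelli} between compactly supported entropy solutions and entropy super-solutions, which need not be integrable. A smooth positive solution is such a super-solution, since by the chain rule it satisfies the entropy inequalities with equality. These results are collected in the Appendix of \cite{CCCSS}.

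\subsection{Small perturbation solutions}
The following is a special case of \cite[Theorem 1.1]{Wang}. Let $Q_r=(-r^2,0]\times B_r$.

\begin{theorem}\label{t:wang}
Let $a(\xi,v,t,x)$ be a smooth field of non-negative symmetric matrices, defined for $\xi\in\R^N$, $|v|\le1$ and $(t,x)\in Q_1$. Let $b(\xi)$ be smooth, with $b(0)=0$. Assume that, for $|\xi|\le1$, we have $a\ge\Lambda^{-1}I$ and the $C^1$ norms of $a$ and $b$ are at most $\Lambda$. Given $\alpha\in(0,1)$, there are $\mu>0$ and $C$, depending only on $N$, $\Lambda$ and $\alpha$, such that every classical solution of
\[
v_t=a(\nabla v,v,t,x):\nabla^2v+b(\nabla v)\qquad\text{in }Q_1
\]
with $|v|\le\mu$ has parabolic $C^{2,\alpha}(Q_{1/2})$ norm at most $C$.
\end{theorem}

\subsection{Source-type solutions of the porous medium equation}
The last result is a case of Pierre's uniqueness theorem \cite{Pierre}; see also \cite[Chapter 13]{Vazquez}.

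\begin{theorem}\label{t:pierre}
Let $u\ge0$ solve $u_t=\frac m{m+1}\Delta u^{m+1}$ in $\mathcal D'((0,\infty)\times\R^N)$. Assume that $u$ is bounded for $t\ge t_1$, for every $t_1>0$, and that $u$ and $u^{m+1}$ belong to $L^1((0,T)\times\R^N)$ for every $T$. If $u(t)$ tends narrowly to the unit Dirac mass at the origin as $t\to0$, outside a null set of times, then $u=(P_B)_+^{1/m}$.
\end{theorem}

\end{document}
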